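\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{qtn}[thm]{Question}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{The diameter of complete bipartite graph associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a connected graph $G$. The search trees on $G$ and the rotations between them are the vertices and the edges of a polytope $\A(G)$, the graph associahedron of $G$. When $G$ is the complete bipartite graph $K_{p,q}$, the diameter of this polytope is known to be $2pq$ as soon as $q>4p$, but the balanced case $p\leq q\leq4p$ has remained open. We settle it by showing that for all $p$ and $q$, the diameter of $\A(K_{p,q})$ is the smaller of $2pq$ and $pq+\lfloor(p(p-1)+q(q-1))/4\rfloor$. We also give the exact diameter of $\A(G)$ for every complete multipartite graph $G$ none of whose parts contains more than two thirds of the vertices.
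\end{abstract}
\maketitle

\section{Introduction}\label{sec.1}

Let $G$ be a connected graph on $n$ vertices. A \emph{search tree} on $G$ is a rooted tree obtained by choosing a vertex of $G$ as the root, removing it from $G$, and attaching to it a search tree on each of the remaining connected components. The descendants of a vertex, among which we count the vertex itself, then induce a connected subgraph of $G$. We call the set of these descendants a \emph{tube} of the search tree. Two search trees are related by a \emph{rotation} when they share all of their tubes but one. There is one rotation for each edge of a search tree, and its effect is to exchange the roles of the parent and the child in that edge.

Search trees and rotations are the vertices and the edges of an $(n-1)$-dimensional polytope $\A(G)$, the \emph{graph associahedron} of $G$ \cite{CarrDevadoss,Postnikov}. One recovers the associahedron when $G$ is a path, the cyclohedron when it is a cycle, the stellohedron when it is a star, and the permutohedron when it is complete. The diameter of $\A(G)$, which we denote by $\diam(\A(G))$, is the number of rotations needed in the worst case to turn one search tree on $G$ into another.

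For paths, this number was found by Sleator, Tarjan, and Thurston \cite{STT} when $n$ is large enough and by Pournin \cite{Pournin2014} in general. For cycles, it grows like $5n/2$ \cite{Pournin2017}. Manneville and Pilaud \cite{MannevillePilaud} have shown that it always lies between the number of edges of $G$ and $\binom n2$, and they have computed it for stars. For trees, it can be of order $n\log n$ \cite{CLP}. Exact values are rare, and computing the distance between two given vertices of a graph associahedron is NP-hard \cite{Ito}.

Two further exact results are due to Cardinal, Pournin, and Valencia-Pabon \cite{CPV}. They determine the diameter of $\A(G)$ for all complete split graphs $G$, and they prove that the complete bipartite graph $K_{p,q}$ satisfies
$$
\diam(\A(K_{p,q}))=2pq
$$
when $q\geq4p+1$. The \emph{balanced} case, where $p\leq q\leq4p$, is left open in \cite{CPV}. It was taken up by Gargantini, Pastine, and Torres \cite{GPT}, who improved the lower bound in that range and obtained the diameter of $\A(K_{2,q})$ when $3\leq q\leq8$. Our main result gives the diameter for all complete bipartite graphs.

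\begin{thm}\label{thm.1}
For all positive integers $p$ and $q$,
$$
\diam(\A(K_{p,q}))=\min\biggl\{2pq,\;pq+\biggl\lfloor\frac12\binom p2+\frac12\binom q2\biggr\rfloor\biggr\}.
$$
\end{thm}

For instance, $\A(K_{p,p})$ has diameter $p(3p-1)/2$. When $p\leq q$, the value $2pq$ is reached if and only if
$$
q\geq\frac{4p+1+\sqrt{12p^2+12p+1}}{2},
$$
so the change of regime occurs when $q/p$ is close to $2+\sqrt3$ rather than to $4$.

Our second result concerns the complete multipartite graphs, which we always assume to have at least two parts.

\begin{thm}\label{thm.2}
Consider a complete multipartite graph $G$ on $n$ vertices whose two largest parts have sizes $p$ and $q$, where $p\leq q$. Then
$$
\diam(\A(G))\leq\binom n2-\biggl\lceil\frac12\binom p2+\frac12\binom q2\biggr\rceil
$$
and equality holds whenever $q\leq2(n-q)+p+2$.
\end{thm}

The latter condition is met when no part contains more than $2n/3$ vertices, and in particular by every Tur\'an graph. Some condition is needed, as the stars show. This leaves the following case.

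\begin{qtn}
What is the diameter of $\A(G)$ when $G$ is a complete multipartite graph with at least three parts such that $p\geq2$ and $q>2(n-q)+p+2$?
\end{qtn}

Our lower bounds build on the method used for complete split graphs in \cite{CPV}: one reverses the order within each part and counts the rotations pair by pair, according to which vertices become leaves along the way. In a complete split graph, only one part can be reordered for free. Here, every part can, any number of times and in any order, and the difficulty is to show that these savings exclude one another.

Section~\ref{sec.2} translates rotations into swaps in linear orders and sets up the counting. The upper bounds are proven in Section~\ref{sec.3}. Section~\ref{sec.4} completes the proof of Theorem~\ref{thm.2}, which yields Theorem~\ref{thm.1} when $p\leq q\leq3p+2$. The other complete bipartite graphs need a different argument, given in Section~\ref{sec.5}.

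\section{From search trees to orderings}\label{sec.2}

An \emph{ordering} of a connected graph $G$ is a linear order on its vertices, which we picture as a vertical stack. An ordering $X$ determines a search tree $T(X)$, obtained by always choosing the highest available vertex as the root. The tube of a vertex $u$ in $T(X)$ is the component of $u$ in the subgraph induced by $u$ and the vertices below it.

A \emph{swap} exchanges two consecutive vertices $u$ and $v$ of an ordering. Its \emph{cost} is $1$ when $u$ and $v$ lie in the same component of the subgraph induced by $u$, $v$, and the vertices below them. Otherwise, its cost is $0$. We denote by $d(X,Y)$ the least total cost of a sequence of swaps that changes $X$ into $Y$. The next statement reflects the well-known fact that the normal fan of $\A(G)$ coarsens that of the permutohedron \cite{Postnikov,PRW}. We include its short proof.

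\begin{prop}\label{prop.model}
The distance of $T(X)$ and $T(Y)$ in the graph of $\A(G)$ is $d(X,Y)$. In particular, $\diam(\A(G))$ is the largest value of $d(X,Y)$.
\end{prop}
\begin{proof}
Suppose that $u$ is immediately above $v$. Swapping them does not affect the tube of any other vertex. If the swap has cost $0$, it does not affect the tubes of $u$ and $v$ either. If it has cost $1$, then $v$ is a child of $u$, the tube of $u$ becomes that of $v$, and the former tube of $v$ is replaced by a tube that contains $u$. This is the rotation at the edge $uv$. Hence, the distance of $T(X)$ and $T(Y)$ is at most $d(X,Y)$.

Conversely, the orderings that determine a search tree $T$ are its linear extensions, in which each vertex is above its children. Any two linear extensions of a poset are connected by swaps through linear extensions. These swaps leave $T$ unchanged, so they have cost $0$. Moreover, the ends of any edge of $T$ are consecutive in some linear extension. A sequence of $k$ rotations from $T(X)$ to $T(Y)$ can therefore be lifted to a sequence of swaps of cost $k$ from $X$ to $Y$.
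\end{proof}

In the remainder of the article, $G$ is a complete multipartite graph on $n$ vertices. We denote by $Q$ a largest part of $G$ and by $P$ a largest part other than $Q$, and we set
$$
q=|Q|,\qquad p=|P|,\qquad m=n-q,\qquad r=q-p.
$$

Say that a vertex is \emph{sunk} in an ordering when it is below all the vertices of the other parts. An induced subgraph of $G$ that meets two parts is connected. Hence, a swap has cost $0$ precisely when its two vertices are in the same part and are sunk.

Consider two orderings $X$ and $Y$. We say that $u$ \emph{drops past} $v$ when $u$ is above $v$ in $X$ and below $v$ in $Y$. The pair $\{u,v\}$ is then \emph{inverted}. Assume that all the pairs contained in a part are inverted, and fix a sequence $(X_t)_{0\leq t\leq k}$ of orderings from $X$ to $Y$, each obtained from the previous one by a swap, whose cost is $d(X,Y)$.

A pair of vertices from the same part is \emph{free} if it is swapped at cost $0$ between $X_t$ and $X_{t+1}$ for some $t$. We pick one such $t$ and call it the \emph{date} of the pair. Both vertices of a free pair are sunk at its date. The other pairs contained in a part are \emph{paid}. The \emph{excess} of an edge of $G$ is the number of times its two ends are swapped, minus one if that edge is inverted. It is an even non-negative integer. Denote by $W$ the number of paid pairs plus the sum of the excesses of all the edges. Every swap of the ends of an edge has cost $1$ and each paid pair is swapped at least once at cost $1$. Thus,
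\begin{equation}\label{eq.count}
d(X,Y)\geq(\text{number of inverted edges})+W.
\end{equation}

All of our estimates on the excesses come from the following observation.

\begin{lem}\label{lem.excess}
Consider an edge $uv$ of $G$.
\begin{enumerate}
\item[(i)] If $u$ drops past $v$, $u$ is sunk at some time, and $v$ is sunk at a later time, then the excess of $uv$ is at least $2$.
\item[(ii)] If $v$ is above $u$ in both $X$ and $Y$ and $v$ is sunk at some time, then the excess of $uv$ is at least $2$. If in addition $u$ is sunk between two times at which $v$ is sunk, then this excess is at least $4$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), $u$ is successively above, below, above, and below $v$, which takes three swaps. In (ii), $v$ is successively above, below, and above $u$. Under the additional assumption, it is above, below, above, below, and above $u$.
\end{proof}

Both of our constructions of distant orderings have the following form. List the vertices outside $Q$ as $u_1,\ldots,u_m$ and those of $Q$ as $v_1,\ldots,v_q$. Write $[q]$ for $\{1,\ldots,q\}$ and consider two non-decreasing maps $f$ and $g$ from $[q]$ to $\{0,\ldots,m\}$ such that $g\leq f$.
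\begin{itemize}
\item In $X$, the indices of each list increase from bottom to top, and $v_y$ is above $u_i$ if and only if $i\leq f(y)$.
\item In $Y$, the indices of each list increase from top to bottom, and $v_y$ is below $u_i$ if and only if $i\leq g(y)$.
\end{itemize}

We call $X$ and $Y$ the orderings \emph{built from $f$ and $g$}. The vertex $u_j$ drops past $u_i$ when $i<j$, and the pairs contained in a part are all inverted. Moreover,
\begin{equation}\label{eq.types}
\begin{cases}
v_y\text{ drops past }u_i&\text{if }i\leq g(y),\\
v_y\text{ is above }u_i\text{ in both }X\text{ and }Y&\text{if }g(y)<i\leq f(y),\\
u_i\text{ drops past }v_y&\text{if }f(y)<i.
\end{cases}
\end{equation}

The edges of the second kind will be called \emph{neutral}. They are the only edges that are not inverted, and $v_y$ is incident to $f(y)-g(y)$ of them.

\section{Two upper bounds on the diameter of $\A(G)$}\label{sec.3}

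For a part $A$ of $G$ and an ordering $X$, let $s_A(X)$ be the number of pairs formed by a vertex of $A$ and a vertex outside $A$ that is below it. One can sink all the vertices of $A$ at cost $s_A(X)$, after which they can be reordered at no cost.

\begin{lem}\label{lem.up.1}
Any two orderings $X$ and $Y$ of $G$ satisfy
$$
2d(X,Y)\leq2\binom n2-\binom p2-\binom q2.
$$
\end{lem}
\begin{proof}
Let $\iota_A$ be the number of inverted pairs that are disjoint from $A$. Sinking $A$ in both orderings and then sorting $A$ and its complement separately shows that
$$
d(X,Y)\leq s_A(X)+s_A(Y)+\iota_A.
$$

Add the two inequalities obtained for $A=P$ and $A=Q$. A pair contained in $P$ or in $Q$ contributes at most $1$ to the right-hand side. A pair with one vertex in $P$ and the other in $Q$ contributes exactly $2$, and a pair disjoint from $P\cup Q$ at most $2$. Finally, a pair with exactly one vertex in $P\cup Q$ contributes $2$ if it is inverted and $0$ or $2$ if it is not.
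\end{proof}

The second bound is from \cite{CPV} and can be derived in the same way.

\begin{lem}\label{lem.up.2}
Any two orderings $X$ and $Y$ of $K_{p,q}$ satisfy $d(X,Y)\leq2pq$.
\end{lem}
\begin{proof}
Starting from $X$, sink $Q$ and order it as in $Y$, then do the same with $P$, and finally move to $Y$. This costs $s_Q(X)+pq+s_P(Y)$. With the roles of the two parts exchanged, the cost is $s_P(X)+pq+s_Q(Y)$. These two costs sum to $4pq$.
\end{proof}

\section{Distant search trees on complete multipartite graphs}\label{sec.4}

Throughout this section, we assume that $r\leq2m+2$, which is the condition in Theorem~\ref{thm.2}. Define an integer $\delta$ and $\varepsilon\in\{0,1\}$ by
\begin{equation}\label{eq.delta}
2\delta+\varepsilon=\binom q2-\binom p2=\frac{r(2p+r-1)}{2}.
\end{equation}

A pair of elements of $[q]$ is \emph{short} when they differ by at most $r$. The other pairs are the $\{i,j+r\}$ with $1\leq i<j\leq p$, so there are $2\delta+\varepsilon$ short pairs. We will balance the short pairs against $\delta$ neutral edges and the other pairs against those contained in the other parts. Denote by $\sigma(S)$ the number of short pairs contained in a subset $S$ of $[q]$. Counting them by their larger element gives
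\begin{equation}\label{eq.short}
\sigma(S)\leq\sum_{j=1}^{|S|}\min\{j-1,r\},
\end{equation}
with equality when $S=[q]$. The first step is to decide how many neutral edges each vertex of $Q$ receives. For a map $e$ on $[q]$, we write $e(S)$ for the sum of its values over $S$.

\begin{lem}\label{lem.e}
There exist an integer $h$ such that $0\leq h\leq\min\{m,r/2\}$ and a map $e$ from $[q]$ to the non-negative integers such that
\begin{enumerate}
\item[(i)] $e([q])=\delta$,
\item[(ii)] $e(y)\leq\min\{y,q+1-y,r+1,m\}$ for all $y$, and $e(y)=y$ when $y\leq h$,
\item[(iii)] when $h<y<q$, the difference $e(y+1)-e(y)$ is at most $1$ if $y<p$ and at most $0$ if $y\geq p$,
\item[(iv)] $\sigma(S)\leq2e(S)+\varepsilon$ for every subset $S$ of $[q]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H=\min\{m,\lfloor r/2\rfloor\}$. When $0\leq h\leq H$, set
$$
\tau_h(y)=\min\{y,q+1-y,h\}.
$$

The $j$th smallest value of $\tau_h$, counted with multiplicity, is $\min\{\lceil j/2\rceil,h\}$ and its values sum to $h(q+1-h)$.

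Suppose first that $\delta\leq H(q+1-H)$, and let $h$ be the least non-negative integer such that $\delta\leq h(q+1-h)$. If $h=0$, take $e=0$. Otherwise, obtain $e$ from $\tau_{h-1}$ by adding $1$ on the non-empty initial segment of $\{h,\ldots,q+1-h\}$ for which (i) holds. Then $e\leq\tau_h$, these two maps coincide up to $h$, and $e$ is non-increasing from $h$ on. This gives (ii) and (iii). Let $e_1\leq\cdots\leq e_q$ be the values of $e$. The difference
$$
2e_j-\min\{j-1,r\}
$$
is non-negative when $j<2h$ and non-positive when $j>2h$, and these differences sum to $-\varepsilon$. The sum of the first $x$ of them is therefore at least $0$ when $x<2h$ and at least $-\varepsilon$ when $x\geq2h$. Together with (\ref{eq.short}), this proves (iv).

Suppose now that $\delta>H(q+1-H)$. We claim that $H<m$ and $r=2H+1$. If $H=m$, then $2m\leq r\leq2m+2$ and by (\ref{eq.delta}),
\begin{align*}
2m(q+1-m)-2\delta-\varepsilon
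&=(r-2m)(m-p)+2m-\frac{r(r-2m-1)}{2}\\
&\geq2m-\frac r2\geq0,
\end{align*}
a contradiction. If $r=2H$, then $2H(q+1-H)=r(2p+r+2)/2\geq2\delta$, which is again a contradiction. This proves the claim.

Take $h=H$ and let $b=\delta-h(q+1-h)$. By (\ref{eq.delta}),
$$
2b+\varepsilon=(2h+1)(p+h)-2h(p+h+2)=p-3h.
$$

Mark the $b$ integers $r+1,r+3,\ldots,r+2b-1$. The last of them is at most $p-h$. Obtain $e$ from $\tau_h$ by adding $1$ at each marked integer. A marked integer $y$ satisfies $r+1\leq y\leq p$, so that $q+1-y\geq r+1$ and $e(y)=h+1$. Assertions (i), (ii), and (iii) follow.

In order to prove (iv), charge each short pair contained in $S$ to its larger element, except that $\{y,y+1\}$ is charged to $y$ when $y$ is marked. Let $y$ be the $j$th smallest element of $S$ and compare the number of pairs charged to $y$ with $\min\{j-1,2h\}$. It is not larger when $y\leq r$ or when $y-1$ is marked, and it is larger by at most $2$ when $y$ is marked. There are $p-2b=3h+\varepsilon$ other possible values of $y$. For these, it is larger by at most $1$, and this can only happen when $|S|>2h$. Let $\chi$ be $1$ if $|S|>2h$ and $0$ otherwise, and let $b_S$ be the number of marked elements of $S$. We have shown that
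$$
\sigma(S)\leq\sum_{j=1}^{|S|}\min\{j-1,2h\}+2b_S+(3h+\varepsilon)\chi.
$$

On the other hand, $2\lceil j/2\rceil-(j-1)$ is alternately $2$ and $1$. Hence,
$$
2e(S)\geq\sum_{j=1}^{|S|}2\min\{\lceil j/2\rceil,h\}+2b_S\geq\sum_{j=1}^{|S|}\min\{j-1,2h\}+2b_S+3h\chi
$$
and (iv) follows.
\end{proof}

Number the vertices of each part other than $Q$ starting from $1$, and call the number given to a vertex its \emph{rank}. Choose the list $u_1,\ldots,u_m$ so that the ranks are non-decreasing along it, and let $F(y)$ be the number of vertices of rank at most $y$. Since $P$ contains a vertex of each rank, $F(y+1)>F(y)$ when $0\leq y<p$ and $F(y)=m$ when $y\geq p$. In particular, $F(y)\geq\min\{y,m\}$. With $h$ and $e$ as in Lemma~\ref{lem.e}, set
$$
f(y)=\begin{cases}y&\text{if }y\leq h,\\F(y)&\text{if }y>h,\end{cases}
\qquad\text{and}\qquad g(y)=f(y)-e(y).
$$

The map $f$ is non-decreasing and $f\leq F$. By assertion (ii) of Lemma~\ref{lem.e}, $g$ is non-negative and vanishes up to $h$. By assertion (iii), it is non-decreasing. We can therefore consider the orderings $X$ and $Y$ built from $f$ and $g$. They have $\delta$ neutral edges.

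When $1\leq i<j\leq p$, let $\mathcal{F}_{i,j}$ be the family that consists of the pair $\{v_i,v_{j+r}\}$ and, for each part other than $Q$ with at least $j$ vertices, of the pair formed by its vertices of ranks $i$ and $j$. The \emph{lower} vertex of such a pair is $v_i$ or the vertex of rank $i$, and the other one is its \emph{upper} vertex.

\begin{lem}\label{lem.drop}
The upper vertex of any pair in $\mathcal{F}_{i,j}$ drops past the lower vertex of any other pair in $\mathcal{F}_{i,j}$.
\end{lem}
\begin{proof}
A vertex $u_k$ of rank $j$ satisfies $k>F(i)\geq f(i)$. It thus drops past all the vertices of rank $i$ and, by (\ref{eq.types}), past $v_i$. Now let $y=j+r$ and note that $y>h$. Counting the vertices of $P$ whose rank is between $j$ and $y$ gives
$$
F(y)-F(j-1)\geq\min\{r+1,q+1-y\}\geq e(y).
$$

Hence $g(y)\geq F(j-1)\geq F(i)$, and $v_y$ drops past every vertex of rank $i$.
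\end{proof}

The two lemmas combine into the desired lower bound.

\begin{proof}[Proof of Theorem~\ref{thm.2}]
The upper bound follows from Proposition~\ref{prop.model} and Lemma~\ref{lem.up.1}. For the lower bound, we estimate $W$ for the above orderings $X$ and $Y$.

Sort the free pairs of $\mathcal{F}_{i,j}$ by date. By Lemmas~\ref{lem.excess} and~\ref{lem.drop}, the edge between the upper vertex of one of them and the lower vertex of the next has excess at least $2$. These edges and the paid pairs of $\mathcal{F}_{i,j}$ therefore contribute at least $|\mathcal{F}_{i,j}|-1$ to $W$. No edge is counted for two families, because the end that drops past the other determines $j$ and the other end determines $i$. The families are pairwise disjoint, so together they contribute at least
$$
\sum_{1\leq i<j\leq p}\bigl(|\mathcal{F}_{i,j}|-1\bigr)=\sum_{A\neq Q}\binom{|A|}2,
$$
where $A$ ranges over the parts of $G$ other than $Q$.

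Neither the neutral edges nor the pairs $\{v_y,v_z\}$ such that $\{y,z\}$ is short have been counted so far. Let $S$ be the set of the $y$ such that $v_y$ is sunk at some time. At least $2\delta+\varepsilon-\sigma(S)$ of these pairs are paid and, by Lemma~\ref{lem.excess}, the neutral edges have total excess at least $2e(S)$. According to Lemma~\ref{lem.e}, this contributes at least $2\delta$ to $W$. All the edges of $G$ but $\delta$ are inverted, and (\ref{eq.count}) yields
$$
d(X,Y)\geq\binom n2-\binom q2+\delta=\binom n2-\biggl\lceil\frac12\binom p2+\frac12\binom q2\biggr\rceil.
$$

Proposition~\ref{prop.model} concludes the proof.
\end{proof}

\section{The diameter of $\A(K_{p,q})$}\label{sec.5}

We now take $G=K_{p,q}$ and assume that $q\geq3p+3$. In this range we need so many neutral edges that the pairs of $P$ can no longer be given two inverted edges each. These edges will have to be shared.

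Represent the edge $u_iv_y$ by the \emph{cell} $(i,y)$ of a grid with $p$ rows and $q$ columns. A \emph{shape} is a non-decreasing sequence $\lambda=(\lambda_0,\ldots,\lambda_{p-1})$ of non-negative integers, and its \emph{size} is the sum of its terms. Shapes are compared termwise. When $0\leq w\leq p-1$, let $\kappa^w$ be the shape defined by
$$
\kappa^w_k=\min\{k,w\}.
$$

Consider two shapes $\lambda$ and $\lambda'$, both at most $\kappa^w$. Call $(i,y)$ a \emph{left cell} when $y\leq\lambda_{i-1}$ and a \emph{right cell} when $q+1-y\leq\lambda'_{p-i}$. The left cells lie in the first $w$ columns and the right cells in the last $w$ columns. We call these $2w$ columns \emph{outer} and the other ones \emph{central}.

Let $p-f(y)$ and $g(y)$ be the numbers of left cells and of right cells in column $y$, and consider the orderings $X$ and $Y$ built from $f$ and $g$. By (\ref{eq.types}), $u_i$ drops past $v_y$ when $(i,y)$ is a left cell, $v_y$ drops past $u_i$ when it is a right cell, and the other cells are neutral. Let $e(y)$ be the number of neutral cells in column $y$. Then $e(y)=p$ if that column is central and, since $\lambda_k$ and $\lambda'_k$ are at most $k$,
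\begin{equation}\label{eq.outer}
e(y)\geq\min\{y,q+1-y\}
\end{equation}
if it is outer.

We identify the pairs of rows with the pairs contained in $P$. A set $\Pi$ of such pairs is \emph{supported} by $(w,\lambda,\lambda')$ if one can assign a left cell and a right cell to each pair in $\Pi$, each lying in one of the two rows of that pair, and partition $\Pi$ into two sets $\Pi_0$ and $\Pi_1$ so that the following conditions hold. Here, we say that a pair \emph{uses} the columns of its two cells.
\begin{enumerate}
\item[(a)] No cell is assigned to more than two pairs.
\item[(b)] No two pairs in $\Pi_0$ use the same two columns.
\item[(c)] Each row belongs to at most $4(p-w)$ pairs in $\Pi_1$, and each column is used by at most $4(p-w)$ pairs in $\Pi_1$.
\end{enumerate}

\begin{lem}\label{lem.cert}
Assume that $\Pi$ is supported by $(w,\lambda,\lambda')$ and denote by $\delta$ the number of neutral cells. If $2\delta+|\Pi|\leq\binom q2$, then
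$$
d(X,Y)\geq pq+\delta+|\Pi|.
$$
\end{lem}
\begin{proof}
There are $pq-\delta$ inverted edges, so by (\ref{eq.count}) it is enough to show that $W\geq2\delta+|\Pi|$. Let $S$ be the set of the columns $y$ such that $v_y$ is sunk at some time, and say that $S$ consists of $\alpha$ outer and $\gamma$ central columns. A pair $\{v_y,v_z\}$ is paid unless both $y$ and $z$ belong to $S$. By Lemma~\ref{lem.excess}, every neutral cell in a column from $S$ has excess at least $2$.

Suppose first that $\alpha+\gamma/2\leq2p$. By (\ref{eq.outer}), the $j$th smallest value of $2e$ on the outer columns is at least $j$. Hence,
$$
2e(S)\geq\binom\alpha2+2p\gamma\geq\binom\alpha2+\gamma\Bigl(\alpha+\frac{\gamma-1}2\Bigr)=\binom{|S|}2
$$
and we obtain
$$
W\geq\binom q2-\binom{|S|}2+2e(S)\geq\binom q2\geq2\delta+|\Pi|.
$$

From now on, suppose that $\alpha+\gamma/2>2p$. Then $|S|>2p$ and, as $\alpha\leq2w$,
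\begin{equation}\label{eq.gamma}
\gamma>4(p-w).
\end{equation}

We collect four disjoint contributions to $W$.

\emph{First contribution.} The number of pairs $\{v_y,v_z\}$ such that $y$ or $z$ is outside $S$ is
$$
\frac{(q-|S|)(q+|S|-1)}2\geq2p(q-|S|)=\sum_{y\notin S}2e(y)+\sum_{y\notin S}2\bigl(p-e(y)\bigr).
$$

By (a), column $y$ is used by at most $2(p-e(y))$ pairs. Count the above paid pairs, as well as two units of excess for each neutral cell in a column from $S$. This gives at least $2\delta$ plus the number of pairs in $\Pi$ that use a column outside $S$. It remains to find one unit for each pair in the set $\Pi'$ of the pairs from $\Pi$ whose two columns belong to $S$.

\emph{Second contribution.} A paid pair in $\Pi'$ provides its own unit. A left or right cell of positive excess has excess at least $2$ and, by (a), provides a unit to each pair it is assigned to.

Call the remaining pairs in $\Pi'$ \emph{critical}. A critical pair is free and both of its cells have excess $0$. Let $t$ be its date, and let $a$ and $b$ be the columns of its left cell and of its right cell, respectively. No vertex of $Q$ is sunk at time $t$, so it follows from the first assertion of Lemma~\ref{lem.excess} that
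\begin{equation}\label{eq.critical}
v_a\text{ is only sunk before }t\text{ and }v_b\text{ is only sunk after }t.
\end{equation}

\emph{Third contribution.} By (\ref{eq.critical}), the pair $\{v_a,v_b\}$ is paid. It has not been counted yet because $a$ and $b$ belong to $S$. According to (b), this provides a unit to each critical pair in $\Pi_0$.

\emph{Fourth contribution.} Let $\beta$ be the number of critical pairs in $\Pi_1$. For a central column $y$ in $S$, denote by $R_y$ the number of outer columns $z$ in $S$ such that $\{v_y,v_z\}$ is paid, plus the number of cells of excess at least $4$ in column $y$. These pairs have not been counted, and only two units of the excess of these cells have been. We may therefore add the sum of the $R_y$ to our count.

Consider a critical pair in $\Pi_1$, with $t$, $a$, and $b$ as above. If $\{v_y,v_a\}$ and $\{v_y,v_b\}$ are both free, then by (\ref{eq.critical}), $v_y$ is sunk both before and after $t$. By Lemma~\ref{lem.excess}, the cells of column $y$ in the two rows of the pair then have excess at least $4$. Thus, every critical pair in $\Pi_1$ uses a column counted in $R_y$ or contains the row of a cell counted in $R_y$. It follows from (c) that $\beta\leq4(p-w)R_y$. Summing over the $\gamma$ central columns in $S$ and using (\ref{eq.gamma}), we obtain
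$$
\sum_yR_y\geq\frac{\gamma\beta}{4(p-w)}\geq\beta.
$$

This provides a unit to each critical pair in $\Pi_1$, as required.
\end{proof}

Our next task is to construct supported sets with a prescribed number of left and right cells.

\begin{lem}\label{lem.shapes}
If $K$ is an integer such that
$$
2\biggl\lceil\frac12\binom p2\biggr\rceil\leq K\leq2\binom p2,
$$
then the set of all the pairs of rows is supported by a triple $(w,\lambda,\lambda')$ such that the sizes of $\lambda$ and $\lambda'$ sum to $K$. Moreover, if $p\geq4$ and $\binom p2$ is odd, then some set of $\binom p2-1$ pairs is supported by a triple for which these sizes sum to $\binom p2-1$.
\end{lem}
\begin{proof}
Define a shape $\nu$ by $\nu_k=\lfloor k/2\rfloor$ when $k\equiv3\pmod4$ and $\nu_k=\lceil k/2\rceil$ otherwise. Note that $\nu\leq\kappa^{\lfloor p/2\rfloor}$. Give each pair of elements of $\{0,\ldots,p-1\}$ to its larger element, except that $\{k,k+2\}$ is given to $k$ when $k\equiv1\pmod4$. Then each $k$ receives exactly $2\nu_k$ pairs, with one possible exception: an element $k_0$ of $\{p-2,p-1\}$ such that $k_0\equiv1\pmod4$ receives $2\nu_{k_0}-1$ pairs. Hence, $k_0$ exists if and only if $\binom p2$ is odd, and $\nu$ has size $\lceil\binom p2/2\rceil$.

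If $\lambda\geq\nu$, then identifying row $i$ with $i-1$ allows us to assign to each pair of rows a left cell in the row it is given to, so that (a) holds. If $\lambda'\geq\nu$, then identifying row $i$ with $p-i$ does the same with the right cells. We call this the \emph{basic} assignment.

Pick an increasing chain of shapes from $\nu$ to $\kappa^{p-1}$ along which the size increases by one at each step and that contains $\kappa^w$ whenever $\lfloor p/2\rfloor\leq w\leq p-1$. Let $\lambda$ and $\lambda'$ be the shapes of sizes $\lfloor K/2\rfloor$ and $\lceil K/2\rceil$ in this chain. Let $w$ be the least integer such that $w\geq\lfloor p/2\rfloor$ and $\lambda'\leq\kappa^w$.

If $w=\lfloor p/2\rfloor$, use the basic assignment and put all the pairs in $\Pi_1$. Each row belongs to fewer than $p$ pairs and each column is used by at most $2p$ pairs. As $4(p-w)\geq2p$, condition (c) holds.

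If $w>\lfloor p/2\rfloor$, let $z=w-1$. Then $\kappa^z\leq\lambda\leq\lambda'$ and $p-1\leq2z$. When $1\leq k\leq p-1$, set $\rho(k)=k$ if $k\leq z$ and $\rho(k)=k-z$ otherwise, so that $\rho(k)\leq\min\{k,z\}$. Assign to the pair of rows $i<j$ the cells
$$
\bigl(j,\rho(i)\bigr)\qquad\text{and}\qquad\bigl(i,q+1-\rho(p+1-j)\bigr).
$$

The first is a left cell because $\rho(i)\leq\kappa^z_{j-1}$ and the second is a right cell because $\rho(p+1-j)\leq\kappa^z_{p-i}$. Since $\rho$ takes each value at most twice, (a) holds. Put the pair in $\Pi_0$ when $i\leq z$ and $p+1-j\leq z$. Its two columns then determine $i$ and $j$, which gives (b). Any other pair is contained in the first $p-z$ rows or in the last $p-z$ rows. Hence, a row belongs to at most $2(p-z-1)=2(p-w)$ pairs in $\Pi_1$. Moreover, for each column there are two rows such that every pair using that column contains one of them. This gives (c).

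Finally, assume that $p\geq4$ and that $\binom p2$ is odd. Then $p-1-k_0<k_0$ and the pair $\{p-1-k_0,k_0\}$ is given to $k_0$. It corresponds to the same pair of rows under both of the above identifications. Discard that pair of rows from the basic assignment and decrease $\nu_{k_0}$ by one. The resulting sequence is still a shape, because $\nu_{k_0}-1=\nu_{k_0-1}$. Taking it for both $\lambda$ and $\lambda'$, with $w=\lfloor p/2\rfloor$ and $\Pi_0$ empty, proves the last assertion.
\end{proof}

Exactly at the threshold between the two regimes, we also need a parity property, which we obtain by Vieta jumping.

\begin{prop}\label{prop.parity}
If $p$ and $q$ are any two integers such that $0\leq p\leq q$ and $\binom p2+\binom q2=2pq$, then $\binom p2$ is even.
\end{prop}
\begin{proof}
We use induction on $p$, the case $p=0$ being clear. Let $p\geq1$. The equation says that $q$ is a root of $x^2-(4p+1)x+p(p-1)$. The other root is an integer $p'=p(p-1)/q$, and $0\leq p'<p$. As $\binom{p'}2+\binom p2=2p'p$, the number $\binom{p'}2$ is even by induction, and so is $\binom p2$.
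\end{proof}

All the ingredients of our main result are now in place.

\begin{proof}[Proof of Theorem~\ref{thm.1}]
We may assume that $p\leq q$. Write $N=\binom p2+\binom q2$, so that $\binom n2=pq+N$. By Proposition~\ref{prop.model} and Lemmas~\ref{lem.up.1} and~\ref{lem.up.2}, the diameter is at most $2pq$ and at most $pq+\lfloor N/2\rfloor$. It is therefore enough to show that one of these two bounds is attained. When $q\leq3p+2$, the second one is, by Theorem~\ref{thm.2}. Assume that $q\geq3p+3$ or, equivalently, that $r\geq2p+3$.

Suppose first that $N\leq2pq$. Let
$$
\delta=\biggl\lfloor\frac12\binom q2-\frac12\binom p2\biggr\rfloor
\qquad\text{and}\qquad
K=pq-\delta=pq-\biggl\lfloor\frac N2\biggr\rfloor+\binom p2.
$$

We have
$$
\binom q2-\binom p2=\frac{r(2p+r-1)}2\geq r(2p+1)\geq2p(r+1).
$$

Hence $\delta\geq p(r+1)$, and $K\leq2\binom p2$. Moreover, $K\geq\binom p2$ with equality only when $N=2pq$, in which case $\binom p2$ is even by Proposition~\ref{prop.parity}. Thus, Lemma~\ref{lem.shapes} provides a triple with $\delta$ neutral cells that supports all the pairs of rows. As $2\delta+\binom p2\leq\binom q2$, Lemma~\ref{lem.cert} yields
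$$
d(X,Y)\geq pq+\delta+\binom p2=pq+\biggl\lfloor\frac N2\biggr\rfloor.
$$

Suppose now that $N>2pq$. If $q\geq4p+1$, then $2pq\leq\binom q2$ and Lemma~\ref{lem.cert}, applied with $w=0$ and $\Pi$ empty, recovers the lower bound $2pq$ from \cite{CPV}. If $q\leq4p$, then
$$
\binom p2>2pq-\binom q2=\frac{q(4p+1-q)}2\geq2p
$$
and in particular $p\geq4$. Let $K$ be the even number among $\binom p2$ and $\binom p2-1$. By Lemma~\ref{lem.shapes}, some triple with $\delta=pq-K$ neutral cells supports a set of $K$ pairs. Since
$$
2\delta+K=2pq-K\leq2pq-\binom p2+1\leq\binom q2,
$$
Lemma~\ref{lem.cert} gives $d(X,Y)\geq pq+\delta+K=2pq$.
\end{proof}

\end{document}
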